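\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Que}[The]{Question}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\ab}{\mathbf{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

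\title[Curves with simple Jacobians over arbitrary fields]{Automorphism groups of curves with simple Jacobians over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism groups of curves of genus at least $2$ with simple Jacobian, with no hypothesis on the ground field. Besides the groups found by Mauri over algebraically closed fields of characteristic $0$, they are $C_6$, the dicyclic groups of order $4p$, $\SL_2(\F_3)$ and $\SL_2(\F_5)$. For each field of characteristic $0$ we decide which groups occur, in which genera and with which ramification, and whether the Jacobian can be geometrically simple. We also decide which groups occur over each Hilbertian field of positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $\ell\ge0$. An abelian variety over $K$ is simple exactly when its endomorphism algebra $\End^0$ is a division algebra. Let $\Cc/K$ be a curve (smooth, projective and geometrically connected) of genus $g\ge2$, with Jacobian $\Jc$. The group $\Aut(\Cc)$ embeds in $\End^0(\Jc)^\times$, so simplicity of $\Jc$ restricts it severely. Automorphisms, endomorphisms and simplicity always refer to the ground field, unless we add the word ``geometric''.

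We say that a finite group \emph{occurs over $K$} if it is isomorphic to $\Aut(\Cc)$ for a curve $\Cc/K$ of genus $\ge2$ with simple Jacobian.

\begin{Que}\label{question}
Which groups occur over a given field $K$?
\end{Que}

The letters $p,q$ denote distinct primes, $C_N$ is the cyclic group of order $N$, and
\[
Q_{4m}=\langle a,j\mid a^{2m}=1,\ j^2=a^m,\ jaj^{-1}=a^{-1}\rangle\qquad(m\ge2).
\]
Mauri \cite[Theorem 1.2]{Mau} answered the question for $K$ algebraically closed of characteristic $0$. The groups are then the trivial group, $C_{p^n}$, $C_{pq}$ with $pq\ne6$, and $Q_{4m}$ with $m$ a power of $2$. We remove both hypotheses on $K$.

\begin{The}\label{main}
Let $K$ be any field. A group that occurs over $K$ is one of the following:
\begin{enumerate}
\item[(i)] the trivial group, or $C_{p^n}$ with $n\ge1$;
\item[(ii)] $C_{pq}$;
\item[(iii)] $Q_{4m}$, where $m$ is a power of $2$ or an odd prime;
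\item[(iv)] $\SL_2(\F_3)$;
\item[(v)] $\SL_2(\F_5)$.
\end{enumerate}
Each group in \textup{(i)--(iv)} occurs over some number field. The group $\SL_2(\F_5)$ occurs over $K$ if and only if $\ell=5$ and $\F_{25}\not\subseteq K$.
\end{The}

In characteristic $0$ we answer Question~\ref{question} for every field. For a primitive $N$-th root of unity $\zeta_N$, put
\[
\eta_N=\zeta_N+\zeta_N^{-1},\qquad \theta_N=\zeta_N-\zeta_N^{-1}.
\]
We say that $K$ \emph{satisfies $(*_N)$} if it has a cyclic extension whose degree is an odd prime divisor of $N$, or if $N$ is even and $K$ has a cyclic extension of degree $4$. Hilbertian fields, such as number fields, satisfy $(*_N)$ for all $N\ge2$.

\begin{The}\label{char0}
Let $\ell=0$. The groups occurring over $K$ are given by the following table. The last column gives the condition for occurring with a geometrically simple Jacobian.
\begin{center}\small\upshape
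\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{7.2cm}|l|}
\hline
Group & Occurs over $K$ if and only if & Geom.\ simple\\ \hline
$1$, $C_p$ & always & always\\ \hline
$C_{p^n}$, $n\ge2$ & $\eta_{p^n}\in K$, or $p=2$ and $\theta_{2^n}\in K$ & same condition\\ \hline
$C_{pq}$ & $\zeta_{pq}\in K$ and $pq\ne6$; or $\eta_p,\eta_q\in K$ and $K$ satisfies $(*_{pq})$ & $\zeta_{pq}\in K$, $pq\ne6$\\ \hline
$Q_{4m}$, $m=2^n$ & $\eta_{2m}\in K$, and $-1$ is a sum of two squares in $K$ & same condition\\ \hline
$Q_{4p}$, $p$ odd & $\eta_p\in K$, and $\theta_p^2$ is a sum of two squares but not a square in $K$ & never\\ \hline
$\SL_2(\F_3)$ & $-1$ is a sum of two squares in $K$, and $-2$ is not a square in $K$ & never\\ \hline
\end{tabular}
\end{center}
\end{The}

This follows from a finer classification of the actions themselves.

\begin{Def}\label{types}
A \emph{type} of level $N\ge2$ is an unordered tuple $\ab=(a_1,\dots,a_r)$ of non-zero elements that generate $\Z/N\Z$ and have sum $0$, taken up to multiplication by a unit. An action of $C_N$ has type $\ab$ if it is geometrically the action by deck transformations on $y^N=\prod_i(x-b_i)^{a_i}$, with distinct $b_i$. The type is \emph{admissible} if $(r-2)\varphi(N)\ge4$ and the orders of its entries are
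\[
(p^n,p^n,p,\dots,p)\ \text{ with }N=p^n,\qquad (p,q,pq)\text{ or }(p,p,q,q)\ \text{ with }N=pq.
\]
The genus is then $(r-2)\varphi(N)/2$. An admissible type is \emph{exceptional} if it is
\begin{enumerate}
\item[(E1)] $(1,\omega,\omega^2)$, with $N$ prime and $\omega$ a unit of order $3$;
\item[(E2)] $(1,N/2-1,N/2)$, with $N$ a power of $2$; or
\item[(E3)] of the form $(a,-a,b,-b)$.
\end{enumerate}
\end{Def}

\begin{The}\label{cyclic}
Let $\ell=0$ and let $\ab$ be a type of level $N$. There is a curve over $K$ of genus $\ge2$, with simple Jacobian and with automorphism group $C_N$ of type $\ab$, if and only if the following hold:
\begin{enumerate}
\item $\ab$ is admissible and, if $N$ is an odd prime, it is neither $(1,1,-2)$ nor $(1,1,-1,-1)$;
\item the multiset $\ab$ is stable under $\Gal(K(\zeta_N)/K)\subseteq(\Z/N\Z)^\times$;
\item $\ab$ is not exceptional, or $K$ satisfies $(*_N)$.
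\end{enumerate}
In that case one can arrange that $\End^0(\Jc)=\Q(\zeta_N)$, and $\Jc$ can be taken geometrically simple if and only if $\ab$ is not exceptional.
\end{The}

\begin{The}\label{nonab}
Let $\ell=0$ and let $G$ be a non-abelian group occurring over $K$. If $G=Q_{4p}$ with $p$ odd, the genus is $p-1$, and if $G=\SL_2(\F_3)$, it is $2$. If $G=Q_{4m}$ with $m=2^n$, the genus is a multiple of $m$, and each of $2m,3m,\dots$ is attained over $K$ with a geometrically simple Jacobian. The genus $m$ is attained if and only if $m\ge4$ and $\theta_{4m}\notin K$, and then the Jacobian is never geometrically simple.
\end{The}

\begin{Cor}\label{overQ}
The nontrivial groups occurring over $\Q$, with their genera, are: $C_2$, in every genus $\ge2$; $C_4$, in every even genus $\ge 2$; $C_6$, in genus $2$; and $C_p$ for every odd $p$, in the genera $(p-1)(r-2)/2>2$ with $(p-1)\mid r$. The Jacobian can be taken geometrically simple except for $(G,g)=(C_4,2),(C_6,2),(C_5,4)$.
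\end{Cor}

In positive characteristic the answer is different. The next theorem, together with Theorem~\ref{main}, settles Question~\ref{question} for all Hilbertian fields of positive characteristic, hence for all global function fields.

\begin{The}\label{charl}
Let $\ell>0$.
\begin{enumerate}
\item The groups $Q_{4p}$ with $p\ge5$ do not occur over $K$. The group $Q_{12}$ (resp.\ $\SL_2(\F_3)$) occurs if and only if $\ell\ge7$ and $-3$ (resp.\ $-2$) is not a square in $K$.
\item Let $K$ be Hilbertian, and let $G$ be a cyclic group or a $2$-group from Theorem~\ref{main}. If $\ell\nmid|G|$, then $G$ occurs over $K$ if and only if the condition in the middle column of Theorem~\ref{char0} holds. If $\ell$ divides $|G|$, then $G$ occurs if and only if it is $C_\ell$, $C_{\ell^2}$, $C_{\ell q}$ with $\eta_q\in K$, or $Q_8$ with $\ell=2$.
\end{enumerate}
\end{The}

We do not decide which cyclic groups and $2$-groups occur over a given non-Hilbertian field of positive characteristic, such as a given finite field.

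\subsection{Relation to the existing literature}

The closest work is \cite{Mau}. For $C_{p^n}$ with $n\ge2$ it treats one type in each genus. Zarhin \cite{Zar00,Zar} treats $C_p$ for the curves $y^p=f(x)$ with $f$ separable and with large Galois group. The types with $r=3$ give quotients of Fermat curves, and our argument for them is that of Koblitz and Rohrlich \cite{KR}. The group $Q_8$ was realized by Cantoral-Farf\'an, Lombardo and Voight \cite{CLV}, who also point out the role of a splitting field of the quaternion algebra. The larger quaternion $2$-groups were realized in \cite{Mau}. We use these two results as stated in Theorem~\ref{known}.

Kallel and Sjerve \cite{KS} studied the actions on Riemann surfaces for which every nontrivial subgroup has a rational quotient. The orders in Definition~\ref{types} and the groups $Q_{4p}$ appear in their paper. The action of $\SL_2(\F_3)$ on $y^2=x^5-x$ is missing from the list in its arXiv version, and we do not rely on that list.

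In genus $2$, simple Jacobians that split geometrically are well known from \cite{FKRS}; the curve $y^2=x^5-x$ over $\Q(i)$ is an example. Automorphism groups of polarized abelian surfaces over finite fields are studied in \cite{Hwa}. We claim no novelty for individual examples of genus $2$.

\subsection{Methods}

As in \cite{Mau}, we start from the fact that all proper quotients of $\Cc$ have genus $0$. Castelnuovo's inequality and the list of finite subgroups of $\PGL_2$ then give the possible groups in every characteristic.

For cyclic groups we replace the degenerations of \cite{Mau} by a monodromy argument, which handles all types at once. Fields of definition are governed by Fried's branch cycle argument \cite{Fri} and by the splitting of quaternion algebras. For the exceptional types, and for the non-abelian groups in their smallest genus, the curve has an extra geometric automorphism which splits its Jacobian. The problem is then to decide over which fields this automorphism can be made irrational.

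\section{Preliminaries}

We write $\Gamma_K$ for the absolute Galois group of $K$ and fix a prime $\lambda\ne\ell$. Purely inseparable extensions change neither $\Aut(\Cc)$ nor $\End^0(\Jc)$. If $\ell>0$, a curve over the perfect closure of $K$ is defined over some $K^{1/\ell^e}\cong K$. So the same groups occur over $K$ and over its perfect closure, which is Hilbertian if $K$ is \cite[Chapter 12]{FJ}. We therefore assume that $K$ is perfect.

\begin{Lem}\label{basic}
Suppose that $g\ge2$ and that $\Jc$ is simple, and let $G=\Aut(\Cc)$.
\begin{enumerate}
\item For every subgroup $H\ne1$, the curve $\Cc/H$ has genus $0$.
\item The group $G$ has at most one involution. Its abelian subgroups and its subgroups of order $pq$ are cyclic, and its Sylow subgroups are cyclic or generalized quaternion. If $G$ has an element of order $N$, then $\varphi(N)\mid2g$.
\item If $p$ and $q$ divide $|G|$, then $g\le(p-1)(q-1)$.
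\end{enumerate}
\end{Lem}
\begin{proof}
The Jacobian of $\Cc/H$ is an isogeny factor of $\Jc$, of smaller dimension by Riemann--Hurwitz. This gives (1). The group $G$ lies in the division algebra $\End^0(\Jc)$ and acts freely on its non-zero elements, which gives the group-theoretic claims of (2); see \cite[\S5.3]{Wol}. An element of order $N$ generates a subfield $\Q(\zeta_N)$, whose degree divides $2g$. In (3), the field $\Kb(\Cc)$ is the compositum of two rational subfields of indices $p$ and $q$, so Castelnuovo's inequality applies.
\end{proof}

\subsection{Curves}

We need two classical lists. The \emph{reduced group} of a hyperelliptic curve is its geometric automorphism group modulo the hyperelliptic involution $\iota$.

\begin{The}\label{lists}
\leavevmode
\begin{enumerate}
\item \textup{(Dickson; see \cite{VM}.)} A finite subgroup of $\PGL_2(\Kb)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, or else $\ell>0$ and it is $\PSL_2(\F_{\ell^a})$, $\PGL_2(\F_{\ell^a})$, or $C_\ell^a\rtimes C_m$ with $\ell\nmid m$ and $C_m$ acting faithfully.
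\item \textup{(Igusa \cite[\S8]{Igu}.)} If the reduced group of a curve of genus $2$ contains $A_4$, then $\ell\ne2$ and the curve is geometrically $y^2=x^5-x$. The reduced group is then $S_5$ if $\ell=5$ and $S_4$ otherwise, and the preimage of $S_4$ is $\GL_2(\F_3)$.
\end{enumerate}
\end{The}

Recall also that an element of $\PGL_2(\Kb)$ of finite order divisible by $\ell$ has order $\ell$ and one fixed point. A nontrivial cyclic subgroup of order not divisible by $\ell$ fixes two points and acts freely on the others.

\begin{Lem}\label{matrices}
Let $\ell\ne2$ and let $\Cc/K$ be geometrically hyperelliptic of even genus $g$. Then $\Cc$ has an equation $y^2=f(X,Z)$ over $K$, with $f$ a form of degree $2g+2$. There is a $\Gamma_K$-equivariant isomorphism
\[
\Aut(\Cc_{\Kb})\cong\{A\in\GL_2(\Kb): f\circ A=\det(A)^gf\},\qquad \iota\mapsto-1.
\]
\end{Lem}
\begin{proof}
The canonical image has genus $0$ and odd degree $g-1$, so it is $\PP^1_K$. An automorphism is given by a pair $(A,e)$ with $f\circ A=e^2f$, modulo the pairs $(t,t^{g+1})$. Each class contains exactly one pair with $e=\det(A)^{g/2}$.
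\end{proof}

\subsection{Abelian varieties}

\begin{The}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Haz}; see \cite[Theorem 2.9]{Mau}.)} In characteristic $0$, the Jacobian of $y^p=x^q-1$ has geometric endomorphism algebra $\Q(\zeta_{pq})$.
\item \textup{(\cite{CLV} and \cite[Theorem 1.6]{Mau}.)} Let $m\ge2$ be a power of $2$ and let $L\ge1$. There is a curve
\[
y^2=x(x^{2m}-1)\prod_{l=1}^L(x^{2m}-t_lx^m+1)
\]
of genus $m(L+1)$ over $\overline{\Q}$ whose Jacobian has as endomorphism algebra the quaternion algebra $(\theta_{2m}^2,-1)$ over $\Q(\eta_{2m})$.
\end{enumerate}
\end{The}

\subsection{Specialization methods}

The following lemma is due to Serre \cite[\S10.6]{Ser} and Noot \cite{Noo}.

\begin{Lem}\label{special}
Let $\mathcal A\to U$ be an abelian scheme over a non-empty open subset of an affine space over $K$, and let $R$ be the endomorphism algebra of its geometric generic fiber.
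\begin{enumerate}
\item If $K$ is Hilbertian, there is $t\in U(K)$ such that $\Gamma_K$ and $\pi_1(U)$ have the same image in the automorphism group of the $\lambda$-adic Tate module of $\mathcal A_t$.
\item The algebra $R$ embeds in the geometric endomorphism algebra of every fiber. If $\ell=0$, equality holds for some $t\in U(K)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The image of $\pi_1(U)$ is a compact $\lambda$-adic Lie group, so its Frattini subgroup is open. Hilbert's property, applied to the Frattini quotient, gives (1). The embedding in (2) is specialization. For the equality, descend to a finitely generated subfield of $K$, which is Hilbertian, and apply (1). By Faltings' theorem, both algebras become, after tensoring with $\Q_\lambda$, the commutant of the Lie algebra of the common image.
\end{proof}

We obtain irreducible monodromy from the next lemma.

\begin{Lem}\label{conv}
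Let $k$ be algebraically closed of characteristic $\ell$, and let $s$ be an indeterminate. Let $\mathcal L$ be the rank one sheaf attached to a nontrivial character of one of the covers $z^n=x-s$ (with $\ell\nmid n$) or $z^\ell-z=sx$ (with $\ell>0$) of the $x$-line over $k(s)$. Let $\mathcal F$ be an irreducible lisse $\overline{\Q}_\lambda$-sheaf on a dense open subset of $\A^1_k$, ramified at some point of $\A^1_k$. Write $j_*$ for middle extension, and put
\[
V(\mathcal F)=H^1\bigl(\PP^1_{\overline{k(s)}},\,j_*(\mathcal F\otimes\mathcal L)\bigr).
\]
If $V(\mathcal F)\ne0$, it is an irreducible representation of $\Gamma_{k(s)}$, and for fixed $\mathcal L$ it determines $j_*\mathcal F$.
\end{Lem}
\begin{proof}
The space $V(\mathcal F)$ is the generic stalk of the middle convolution, respectively the Fourier transform, of the irreducible perverse sheaf $j_*\mathcal F[1]$ on $\A^1_k$. Both operations are invertible and preserve irreducibility on such sheaves; see \cite[\S2.8 and Theorem 2.9.7]{Kat} and \cite[\S1.3]{Lau}. An irreducible perverse sheaf with non-zero generic stalk is determined by that stalk, and the stalk is irreducible.
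\end{proof}

\section{Possible automorphism groups}

In this section $K$ is arbitrary, $g\ge2$, $\Jc$ is simple and $G=\Aut(\Cc)$.

\begin{The}\label{possible}
The group $G$ is in the list of Theorem~\ref{main}. If $G=\SL_2(\F_3)$, then $g=2$ and $\ell\ne2$. If $G=\SL_2(\F_5)$, then $g=2$ and $\ell=5$.
\end{The}

\begin{Lem}\label{orders}
The order $N$ of an element of $G$ is a prime power or a product of two primes.
\end{Lem}
\begin{proof}
Suppose that $N$ is not a prime power, and let $p<q$ be its two smallest prime divisors. Lemma~\ref{basic} gives $\varphi(N)\le2(p-1)(q-1)$, so $N=pq$ or $N=4q$.

Let $N=4q$. The group $C_N/C_2\cong C_{2q}$ acts faithfully on the genus $0$ curve $\Cc/C_2$. Hence $\ell\nmid N$, and $\Cc/C_2\to\Cc/C_N$ has two branch points, both totally ramified. The inertia groups of $\Cc\to\Cc/C_N$ at these points surject onto $C_N/C_2$, so they equal $C_N$. These points are therefore also the two branch points of $\Cc/C_q\to\Cc/C_N$. Thus $\Cc$, the compositum of the two covers, is a tame cover of a genus $0$ curve with two branch points. This forces $g=0$, a contradiction.
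\end{proof}

\begin{Lem}\label{normalizer}
Suppose that some $h\in G$ normalizes a subgroup $P$ of prime order $p$ without centralizing it. Then $|G|$ is even. If $p=\ell$, then $\ell=5$ and $G\supseteq\SL_2(\F_5)$.
\end{Lem}
\begin{proof}
Replacing $h$ by a power, we may assume that it has order $q^a$ and acts on $P$ with order $q$, for a prime $q\mid p-1$. Lemma~\ref{basic}(2) gives $a\ge2$. The group $\langle P,h^q\rangle$ is cyclic, so $a=2$ by Lemma~\ref{orders}. The non-abelian group $\langle P,h\rangle/\langle h^q\rangle$ acts faithfully on the genus $0$ curve $\Cc/\langle h^q\rangle$. If $p\ne\ell$, the normalizer of $P$ in $\PGL_2$ acts on $P$ by $\pm1$, so $q=2$.

Let $p=\ell$. On $\Cc/\langle h^q\rangle$ the group $P$ has one fixed point, and $h$ fixes this point and one other. Both points are $K$-rational. So there is a coordinate $x$ over $K$ in which $P$ is generated by $x\mapsto x+1$ and $h$ is $x\mapsto\omega x$, with $\omega\in\F_p^\times$ of order $q$. Then $t=x^p-x$ is a coordinate on $\Cc/\langle P,h^q\rangle$, and $h$ acts by $t\mapsto\omega t$. On the genus $0$ curve $\Cc/P$, the two fixed points of $h^q$ are fixed by $h$, so they lie over $t=0,\infty$. By Kummer theory, $\Cc$ has an equation
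\[
y^q=d(x^p-x),\qquad d\in K^\times .
\]

For $u\in\F_p^\times$, the map $(x,y)\mapsto(u^qx,uy)$ lies in $G$. If $u$ had prime order $q'\ne q$, this map and $P$ would generate a non-abelian group of order $pq'$. Hence $p-1$ is a power of $q$, so $q=2$ and $g=(p-1)/2$. The form $X^pZ-XZ^p$ is invariant under $\SL_2(\F_p)$, so $G$ has an element of order $3$. Lemma~\ref{basic}(3) now gives $g=2$ and $p=5$, and Lemma~\ref{matrices} gives $G\supseteq\SL_2(\F_5)$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{possible}]
Suppose that $|G|$ is odd. Its Sylow subgroups are cyclic, so $G=C_a\rtimes C_b$ with $a,b$ coprime. A nontrivial coprime action on $C_a$ is nontrivial on some subgroup of prime order. Thus $G$ is cyclic by Lemma~\ref{normalizer}, and Lemma~\ref{orders} applies.

Suppose that $|G|$ is even. The unique involution is a hyperelliptic involution $\iota$, and $\overline G=G/\langle\iota\rangle$ embeds in $\PGL_2(\Kb)$. If $\ell>0$, a Sylow $\ell$-subgroup of $\overline G$ is elementary abelian. By Lemma~\ref{basic}(2) it has order at most $\ell$ for odd $\ell$, and at most $4$ for $\ell=2$. By Theorem~\ref{lists}(1), either $\overline G$ is cyclic, or it is dihedral, or it contains $A_4$, or $\ell$ is odd and Lemma~\ref{normalizer} applies with $p=\ell$. In the last case $\overline G$ also contains $A_4$.

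If $\overline G$ is cyclic, then $G$ is abelian, hence cyclic. If $\overline G$ is dihedral of order $2m$, the preimage of the rotations is cyclic of order $2m$ and every other element has square $\iota$. So $G=Q_{4m}$. In both cases we conclude by Lemma~\ref{orders}.

If $\overline G\supseteq A_4$, then $g=2$ by Lemma~\ref{basic}(3). The group $\GL_2(\F_3)$ has several involutions, so Theorem~\ref{lists}(2) leaves only $\overline G=A_4$ with $\ell\ne2$, and $\overline G=A_5$ with $\ell=5$. The double covers of these groups with a single involution are $\SL_2(\F_3)$ and $\SL_2(\F_5)$.
\end{proof}

\begin{Cor}\label{full}
Let $H\subseteq G$ be a nontrivial cyclic group or a generalized quaternion $2$-group, and suppose that $H$ spans $\End^0(\Jc)$. Then $G=H$, unless $(H,G)=(C_p,C_{2p})$ with $p$ odd and $g\le p-1$, or $(H,G)=(Q_8,\SL_2(\F_3))$ and $g=2$.
\end{Cor}
\begin{proof}
If $H=C_N$, then $G$ consists of roots of unity of $\Q(\zeta_N)$, and we apply Lemmas~\ref{orders} and~\ref{basic}(3). If $H=Q_{4m}$, then $\End^0(\Jc)$ is a quaternion algebra of dimension $2m$ over $\Q$. It has no element of order $4m$, and none of order $5$ if $m=2$. Now apply Theorem~\ref{possible}.
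\end{proof}

\section{Cyclic groups}

In this section we prove Theorem~\ref{cyclic} and the cyclic cases of Theorem~\ref{char0}. By Lemma~\ref{orders}, we may assume that $N$ is a prime power or a product of two primes.

\subsection{Setup}

In this subsection we assume only that $\ell\nmid N$.

\begin{Lem}\label{admissible}
An action of $C_N$ on a curve has admissible type if and only if $g\ge2$ and every nontrivial subgroup has a quotient of genus $0$. In that case $H^1$ contains only faithful characters of $C_N$, each $r-2$ times, and $C_N$ spans a field $E\cong\Q(\zeta_N)$ in $\End^0(\Jc)$.
\end{Lem}
\begin{proof}
Let $p\mid N$ with $p\ne N$. The quotient by $C_p$ is $y^{N/p}=\prod(x-b_i)^{a_i}$. It has genus $0$ if and only if exactly two of the $a_i$ are non-zero modulo $N/p$. For $r\ge3$, these conditions give the orders in Definition~\ref{types}. They say that no unfaithful character occurs in $H^1$. A faithful character is ramified at all $r$ points, so it has multiplicity $r-2$.
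\end{proof}

Let $\kappa\colon\Gamma_K\to(\Z/N\Z)^\times$ be the cyclotomic character, and write $a(b_i)=a_i$.

\begin{Lem}\label{descent}
If a curve over $K$, of any genus, has an action of $C_N$ of type $\ab$, then
\begin{equation}\label{branch}
\kappa(\gamma)\,a(\gamma b)=a(b)
\end{equation}
for all $\gamma\in\Gamma_K$ and all branch points $b$. In particular, condition \textup{(2)} of Theorem~\ref{cyclic} holds. Conversely, if \textup{(2)} holds, there is a $C_N$-cover of $\PP^1$ of type $\ab$, over a purely transcendental extension $K'$ of $K$, whose branch points are algebraically independent over $K$.
\end{Lem}
\begin{proof}
Geometrically, the cover is given by the character of the fundamental group that sends the standard inertia generator at $b$ to $a(b)$. Up to conjugacy, $\gamma$ sends this generator to the $\kappa(\gamma)$-th power of the one at $\gamma b$. So \eqref{branch} says that the character is Galois invariant, which is necessary for descent.

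If (2) holds, we can let $\Gamma_K$ act on $\{1,\dots,r\}$ through $\kappa$ so that $\kappa(\gamma)a_{\gamma i}=a_i$. Twist $\A^r$ by this permutation of its coordinates $b_1,\dots,b_r$. By Hilbert's Theorem 90 the twist is an affine space; let $K'$ be its function field. The curve $\PP^1\setminus\{b_1,\dots,b_r\}$ is defined over $K'$, and \eqref{branch} holds. The rational point $\infty$ splits its fundamental group as a semidirect product, so the invariant character extends to the whole group.
\end{proof}

\begin{Lem}\label{stable}
Consider the types of level $N$ satisfying \textup{(1)} and \textup{(2)} of Theorem~\ref{cyclic}.
\begin{enumerate}
\item[(a)] If $N=p$, there are such types with $r$ arbitrarily large.
\item[(b)] If $N=p^n$ with $n\ge2$, there is such a type if and only if $\eta_N\in K$, or $p=2$ and $\theta_N\in K$. It can then be taken non-exceptional.
\item[(c)] If $N=pq$, there is such a type with $r=3$ if and only if $\zeta_N\in K$ and $N\ne6$. There is one with $r=4$ if and only if $\eta_p,\eta_q\in K$, and it is always exceptional.
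\end{enumerate}
\end{Lem}
\begin{proof}
For (a), take a large even number of copies of $(\Z/p\Z)^\times$.

In (b), the two units $a_1,a_2$ among the entries satisfy $a_2\equiv-a_1\pmod{p^{n-1}}$. A unit $u\ne1$ preserving $\ab$ interchanges them. So $u=a_2/a_1$, $u^2=1$ and $u\equiv-1\pmod{p^{n-1}}$. Hence the stabilizer of $\ab$ lies in $\{\pm1\}$ or, for $p=2$, in $\{1,N/2-1\}$. These groups contain the image of $\kappa$ exactly when $\eta_N\in K$, respectively $\theta_N\in K$. With $c=N/p$, they preserve $(1,-1,c,-c,c,-c)$ and $(1,N/2-1,c,c,c)$ respectively.

In (c), a type with $r=3$ has a single unit entry, hence trivial stabilizer. A type with $r=4$ is $(a,-a,b,-b)$, with $a$ of order $p$ and $b$ of order $q$. Its stabilizer consists of the units that are $\pm1$ modulo $p$ and $\pm1$ modulo $q$.
\end{proof}

\subsection{The generic endomorphism algebra}

For the rest of the section, $\ell=0$. For an admissible type, put $e=3$ in case (E1), $e=2$ in cases (E2) and (E3), and $e=1$ otherwise.

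\begin{Pro}\label{generic}
Let $R$ be the geometric endomorphism algebra of the Jacobian of the generic curve of an admissible type $\ab$. Then $\dim_\Q R\le e\,\varphi(N)$.
\end{Pro}
\begin{proof}
We may work over $\C$. Write $H^1(\Cc,\C)=\bigoplus_uH_u$ for the decomposition into eigenspaces, with $u\in(\Z/N\Z)^\times$. By the Chevalley--Weil formula, the Hodge numbers of $H_u$ are $(r-2)/2\pm h(u)$, where
\[
h(u)=\sum_i\Bigl(\Bigl\{\frac{ua_i}{N}\Bigr\}-\frac12\Bigr)
\]
and the braces denote the fractional part. If $N$ is a prime power and $\chi$ is an odd primitive Dirichlet character modulo $N$, then
\begin{equation}\label{bernoulli}
\sum_u\chi(u)h(u)=B_{1,\chi}\sum_i\overline\chi(a_i),
\end{equation}
and the generalized Bernoulli number $B_{1,\chi}$ is non-zero.

Suppose that $N$ is an odd prime power, $r\le4$, and $\chi$ is a faithful character of the cyclic group $(\Z/N\Z)^\times$. Then $\chi$ is odd and primitive. At most four complex numbers of modulus $1$ have sum $0$ only if they are opposite in pairs or form an equilateral triangle. Since $\chi$ is faithful and $\sum a_i=0$, it follows that \eqref{bernoulli} vanishes only for exceptional $\ab$.

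\emph{The case $r=3$.} If $N=pq$, the curve is $y^p=x^q-1$ and Theorem~\ref{known}(1) applies. Let $N$ be a prime power. The Jacobian has complex multiplication by $E$, and the stabilizer $W$ of its CM type is the stabilizer of the function $h$. By the theory of complex multiplication, $R$ is the algebra of $|W|\times|W|$ matrices over $E^W$, so $\dim R=|W|\varphi(N)$. Moreover, $W\subseteq\ker\chi$ whenever \eqref{bernoulli} is non-zero.

If $\ab$ is not exceptional, then $N$ is odd, and a faithful $\chi$ gives $W=1$. In case (E1), take $\chi$ with kernel $\langle\omega\rangle$. In case (E2), take $\chi$ odd with $\chi(5)$ of order $N/4$; its kernel is $\{1,N/2-1\}$. These characters are odd and primitive, and $\sum\overline\chi(a_i)$ equals $3$ and $2$ respectively. Hence $|W|\le e$.

\emph{The case $r\ge4$.} Let $\Pi$ be the monodromy group of the family obtained by moving the $b_i$. It is generated by the images $\gamma_{ij}$ of the standard pure braids. On $H_u$, the element $\gamma_{ij}$ fixes a hyperplane pointwise and has determinant $\zeta_N^{u(a_i+a_j)}$, for a suitable choice of $\zeta_N$ \cite[\S\S9, 12]{DM}. Each $H_u$ is irreducible under $\Pi$, by Lemma~\ref{conv} with $s=b_r$.

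The group $\Pi$ is infinite. Otherwise the period map would be constant, and by Torelli all the curves of the family would be isomorphic. This is impossible, because a fixed curve has finitely many actions of $C_N$, while the cross-ratios of the $b_i$ vary. The $H_u$ are Galois conjugate, so $\Pi$ has infinite image on each of them.

Let $\mathbf M$ be the identity component of the Zariski closure of $\Pi$. It is semisimple \cite[4.2.9]{Del71}. Its invariants in $H_u$ form a proper $\Pi$-stable subspace, hence vanish. So an irreducible $\mathbf M$-submodule $H'\subseteq H_u$ has dimension at least $2$ and meets the fixed hyperplane of each $\gamma_{ij}$ nontrivially. As $\gamma_{ij}H'$ is also an irreducible $\mathbf M$-module, it equals $H'$. Therefore $H'=H_u$.

The algebra $R\otimes\C$ commutes with $\mathbf M$ and contains the projectors onto the $H_u$. It is thus a direct sum of spaces $R_{u,v}\subseteq\Hom_{\mathbf M}(H_u,H_v)$, each of dimension at most $1$. If $R_{u,v}\ne0$, then $\Pi$ acts on this line, so $H_v\cong H_u\otimes\varepsilon$ for a character $\varepsilon$ of $\Pi$. If $N=2$, there is only one index $u$ and we are done. If $N>2$, Definition~\ref{types} shows that $a_i+a_j$ is a unit for some $i\ne j$. With $\alpha=\zeta_N^{a_i+a_j}$, we get an equality of multisets of size $r-2$,
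\[
\{\alpha^v,1,\dots,1\}=\varepsilon(\gamma_{ij})\cdot\{\alpha^u,1,\dots,1\}.
\]
For $r\ge5$ this forces $v=u$, so $R=E$. For $r=4$ it forces $v=\pm u$, so $\dim R\le2\varphi(N)$.

Finally, let $r=4$ and $R\ne E$. Since $R$ is defined over $\Q$, we have $R_{u,-u}\ne0$ for all $u$. Elements of $R\otimes\C$ preserve the Hodge decomposition, so $h(u)=h(-u)=-h(u)$ and $h=0$. If $N$ is an odd prime power, \eqref{bernoulli} shows that $\ab$ is exceptional. For the other $N$, every admissible type with $r=4$ is exceptional.
\end{proof}

\subsection{The exceptional types}

Let $\Cc/K$ have an action of $C_N=\langle\sigma\rangle$ of an exceptional type satisfying (1) of Theorem~\ref{cyclic}. There is a unique geometric automorphism $\overline\tau$ of $\Cc/C_N$ which permutes the branch points, multiplies their exponents by $\omega$, $N/2-1$ or $-1$ in the three respective cases, and fixes no branch point in case (E3). It has order $e$. By uniqueness and \eqref{branch}, it is defined over $K$.

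By Kummer theory, $\overline\tau$ lifts to $\Cc_{\Kb}$. It has a fixed point outside the branch locus, and a lift $\tau$ fixing a point above it has order $e$. We have $\tau\sigma\tau^{-1}=\sigma^w$, where $w$ is $\omega^{\pm1}$, $N/2-1$ or $-1$. The lifts of $\overline\tau$ form the coset $C_N\tau$, so
\[
{}^\gamma\tau=c(\gamma)\tau\qquad(\gamma\in\Gamma_K)
\]
for a homomorphism $c\colon\Gamma_K\to C_N$. It does not depend on the lift.

\begin{Lem}\label{cocycle}
\leavevmode
\begin{enumerate}
\item[(a)] If $c=1$, then $\Jc$ is not simple. In particular, $\Jc$ is never geometrically simple.
\item[(b)] If $c\ne1$ and $\dim\End^0(\Jc_{\Kb})\le e\,\varphi(N)$, then $\End^0(\Jc)=E$.
\item[(c)] If $c\ne1$, then $K$ satisfies $(*_N)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The group $\langle\sigma,\tau\rangle$ is non-abelian of order $3p$ or has a non-central involution. Apply Lemma~\ref{basic}(2).

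(b) The $\tau^i$ with $0\le i<e$ induce distinct automorphisms of $E$, so the sum of the $E\tau^i$ is direct. By hypothesis it is all of $\End^0(\Jc_{\Kb})$. The group $\Gamma_K$ acts on $E\tau$ through $c$. If $e=3$, it acts on $E\tau^2$ through $c^{1+w}$, which is also nontrivial. So the invariants are $E$.

(c) This is clear unless $c$ has order $2$. So let $N$ be even, and let $c$ be the character of $K(\sqrt d)\ne K$. A quadratic extension embeds in a cyclic quartic extension exactly when it is generated by the square root of a sum of two squares. It suffices to show that $d$ is a sum of squares, for then some sum of two squares is not a square.

In case (E2), Lemma~\ref{descent} gives $\theta_N\in K$. So $K$ is not formally real, and each of its elements is a sum of squares.

In case (E3), the curve is hyperelliptic of even genus $\varphi(N)$, and we view $\sigma$ and $\tau$ as matrices by Lemma~\ref{matrices}. The matrix $\sigma\in\GL_2(K)$ has order $N>2$ and is conjugate to its inverse, so its eigenvalues are $\zeta_N^{\pm1}$. The matrices $S=\sigma-\sigma^{-1}$ and $T=\sqrt d\,\tau$ are defined over $K$. They anticommute, and their squares are $\theta_N^2$ and $d$. Hence the quaternion algebra $(\theta_N^2,d)$ splits over $K$, that is, $d=x^2-\theta_N^2y^2$ with $x,y\in K$. The element $-\theta_N^2$ of $\Q(\eta_N)\subseteq K$ is totally positive, hence a sum of squares. So $d$ is a sum of squares.
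\end{proof}

\begin{Lem}\label{twist}
Let $\ab$ be an exceptional type satisfying \textup{(1)--(3)} of Theorem~\ref{cyclic}. There is a curve of type $\ab$ over $K$ with $c\ne1$ and $\dim\End^0(\Jc_{\Kb})\le e\,\varphi(N)$.
\end{Lem}
\begin{proof}
Lemma~\ref{descent}, Proposition~\ref{generic} and Lemma~\ref{special}(2) give a curve over $K$ satisfying the inequality. Suppose that it has $c=1$. Its twist by a homomorphism $\psi\colon\Gamma_K\to C_N$ still carries the action of $C_N$, and has $c=\psi^{\pm(1-w)}$. If $\psi$ has odd prime order $p$, this is nontrivial because $w\not\equiv1\pmod p$. If $N$ is a power of $2$ and $\psi$ has order $4$, it is nontrivial because $w\equiv-1\pmod4$.

There remains the case where $N=2p$, with $p$ odd, and $K$ has a cyclic quartic extension. There is only one exceptional type of this level, and $\eta_N\in K$. Choose a non-square $d$ of the form $x^2-\theta_N^2y^2$: take $d=-\theta_N^2$ if this is not a square, and a non-square sum of two squares otherwise. Then there are anticommuting $S,T\in\GL_2(K)$ with squares $\theta_N^2$ and $d$. Put $\sigma=(\eta_N+S)/2$ and $\tau=T/\sqrt d$.

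In suitable coordinates over $\Kb$, we have $\sigma=\diag(\zeta_N,\zeta_N^{-1})$, and $\tau$ interchanges $X$ and $Z$. The forms of degree $2p$ fixed by both are
\[
f=\alpha(X^{2p}+Z^{2p})+\beta(XZ)^p .
\]
This plane of forms is defined over $K$, because the group $\langle\sigma,\tau\rangle$ contains $-1$ and is thus Galois stable. Its separable members over $K$ give curves $y^2=f$ of type $\ab$ for which $c$ is the character of $K(\sqrt d)$. By Lemma~\ref{matrices} and the same diagonalization, every curve of type $\ab$ is geometrically a member of this family. In particular, some member satisfies the inequality. By Lemma~\ref{special}(2), so does some member over $K$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Suppose that the curve exists. Its type is admissible by Lemmas~\ref{basic} and~\ref{admissible}. For the types $(1,1,-2)$ and $(1,1,-1,-1)$ the function $y$ has degree $2$, so $\Aut(\Cc)$ contains a hyperelliptic involution and cannot have odd order. This proves (1). Lemma~\ref{descent} gives (2). Lemma~\ref{cocycle} gives (3), and shows that exceptional types do not allow geometrically simple Jacobians.

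Conversely, assume (1)--(3). If $\ab$ is not exceptional, Lemma~\ref{descent}, Proposition~\ref{generic} and Lemma~\ref{special}(2) give a curve of type $\ab$ over $K$ with $\End^0(\Jc_{\Kb})=E$. If $\ab$ is exceptional, Lemmas~\ref{twist} and~\ref{cocycle}(b) give one with $\End^0(\Jc)=E$. By Corollary~\ref{full}, we have $\Aut(\Cc)=C_N$ unless $N=p$ is odd and $\Aut(\Cc)=C_{2p}$. In that case the type of $C_{2p}$ has orders $(2,p,2p)$ or $(2,2,p,p)$. Then $C_p$ has type $(1,1,-2)$ or $(1,1,-1,-1)$, contrary to (1).
\end{proof}

Theorem~\ref{cyclic} and Lemma~\ref{stable} give the rows of Theorem~\ref{char0} for nontrivial cyclic groups. For the trivial group, use the family of smooth plane quartics. In every characteristic, its geometric monodromy is Zariski dense in $\mathrm{Sp}_6$ \cite[4.4.1]{Del80}. By Lemma~\ref{special}, some quartic over $K$ has $\End^0(\Jc_{\Kb})=\Q$ if $\ell=0$, and some quartic has $\End^0(\Jc)=\Q$ if $K$ is Hilbertian of any characteristic. Such a curve is not hyperelliptic, so its automorphism group is trivial.

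\section{Non-abelian groups}

\subsection{Setup}

Let $m\ge2$ be a power of $2$ or an odd prime, and assume that $\ell\nmid2m$. The image of any faithful two-dimensional representation of $Q=Q_{4m}$ is conjugate over $\Kb$ to the group generated by
\[
a=\begin{pmatrix}\zeta_{2m}&0\\0&\zeta_{2m}^{-1}\end{pmatrix},\qquad
j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrices $a-a^{-1}$ and $j$ anticommute, and their squares are $\theta_{2m}^2$ and $-1$. Hence $Q$ embeds in $\GL_2(K)$ if and only if
\begin{equation}\label{split}
\eta_{2m}\in K\quad\text{and}\quad\theta_{2m}^2\text{ is a sum of two squares in }K.
\end{equation}
The image is then unique up to conjugacy in $\GL_2(K)$. For even $m$, the element $-\theta_{2m}^2$ is a square in the field generated by $\eta_{2m}$, so $\theta_{2m}^2$ can be replaced by $-1$ in \eqref{split}.

Let $D$ be the simple factor of $\Q[Q]$ in which $Q$ embeds. It is the definite quaternion algebra $(\theta_{2m}^2,-1)$ over $F=\Q(\eta_{2m})$.

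\begin{Lem}\label{forms}
Suppose that $g\ge2$, $\Jc$ is simple and $Q\subseteq\Aut(\Cc)$. Then \eqref{split} holds, and $\Cc$ is $y^2=f$ for a form $f$ over $K$ that is invariant under $Q\subset\SL_2(K)$. In the coordinates above, and up to a scalar,
\[
f=\begin{cases}
XZ(X^{2m}-Z^{2m})\,P\bigl((XZ)^m,X^{2m}+Z^{2m}\bigr)&\text{if $m$ is even,}\\
X^{2m}+Z^{2m}&\text{if $m$ is odd.}
\end{cases}
\]
Here $P$ is a form of degree $L\ge0$, and $g=m(L+1)$, respectively $g=m-1$. Conversely, if \eqref{split} holds, these spaces of forms are defined over $K$, and each separable member gives a curve on which $Q$ spans a copy of $D$ in $\End^0(\Jc)$.
\end{Lem}
\begin{proof}
The curve is hyperelliptic, and the dihedral group $Q/\langle\iota\rangle$ acts on $\Cc/\langle\iota\rangle$. The lifts of its involutions have square $\iota$, so the fixed points of these involutions are branch points. For even $m$ this gives $2m+2$ branch points, and the others lie in free orbits; thus $g=m(L+1)$. For odd $m$ it gives $g\ge m-1$, with equality by Lemma~\ref{basic}(3).

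So $g$ is even and Lemma~\ref{matrices} applies. The ring of invariants of $Q$ is generated by $(XZ)^2$, $X^{2m}+Z^{2m}$ and $XZ(X^{2m}-Z^{2m})$, and its elements of degree $2g+2$ are those displayed. For the converse, taking invariants commutes with extension of scalars. On these curves every nontrivial subgroup of $Q$ has a quotient of genus $0$, so $\Q[Q]$ acts on $\Jc$ through $D$.
\end{proof}

\subsection{The curves of smallest genus}

Assume \eqref{split}. Call a curve $y^2=f$ over $K$ \emph{minimal} if $f$ is an invariant form as in Lemma~\ref{forms} with $m$ odd or $L=0$. Such a curve exists and is unique up to quadratic twist. It has $g=\varphi(2m)$ and $\dim_\Q D=2g$. Put $\xi=\zeta_{4m}$ for even $m$ and $\xi=\zeta_m$ for odd $m$, and let $\vartheta=\xi-\xi^{-1}$. Then $\vartheta^2\in K$.

\begin{Pro}\label{minimal}
The Jacobian of a minimal curve is simple if and only if $\vartheta\notin K$ and either $\ell=0$ or $g=2$. If $\ell=0$ and $\vartheta\notin K$, then $\End^0(\Jc)=D$.
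\end{Pro}
\begin{proof}
The matrix $\delta=\diag(\xi,-\xi^{-1})$ fixes $f$, so it is a geometric automorphism. As matrices,
\[
\delta^2\in Q,\qquad j\delta j^{-1}=-\delta^{-1},\qquad \delta=(\delta^2-1)/\vartheta .
\]
If $\vartheta\in K$, then $\delta j$ is a $K$-rational involution different from $\iota$, so $\Jc$ is not simple. Assume from now on that $\vartheta\notin K$. Then $\Gamma_K$ acts on $\delta$ by the quadratic character of $K(\vartheta)$.

Let $\ell=0$. We claim that $\dim\End^0(\Jc_{\Kb})\le4g$. For even $m$, the group $\langle\delta\rangle$ has order $4m$ and type (E2). There is geometrically only one curve of this type, so Proposition~\ref{generic} applies. For odd $m$, the Jacobian is geometrically isogenous to the product of the Jacobians of the isomorphic curves $y^2=x^m+1$ and $y^2=x(x^m+1)$, so Theorem~\ref{known}(1) applies. Hence $\End^0(\Jc_{\Kb})=D\oplus D\delta$, and the Galois invariants are $D$.

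Let $\ell>0$. Condition \eqref{split} holds over $\F_\ell(\eta_{2m})$, and quadratic twists do not change $\End^0(\Jc)$. So we may assume that $\Cc$ and all $K$-rational endomorphisms of $\Jc$ are defined over a finite subfield $k$ of $K$. Let $\pi$ be the Frobenius endomorphism over $k$. It commutes with $D$ and anticommutes with $\delta$.

In $\End^0(\Jc_{\Kb})$, put $z=\delta-\delta^{-1}$. This element commutes with $D$, and $z^2=\delta^2+\delta^{-2}-2$ is a totally negative element of $F$. So $F'=F(z)$ is a field of degree $g$, and $DF'$ is a quaternion algebra over $F'$. The rational Tate module is free of rank $2$ over $F'\otimes\Q_\lambda$, so the commutant of $DF'$ is $F'$. Thus $\pi^2\in F'$. Conjugation by $\pi$ is the nontrivial automorphism of $F'/F$, so $\pi^2\in F$. As $F$ is totally real, Weil's theorem gives $\pi^2=\pm|k|$. By Honda--Tate theory \cite{Tat}, a simple abelian variety with such a Frobenius has dimension at most $2$. So $\Jc$ is not simple if $g>2$.

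Let $g=2$. Then $F=\Q$, and $\vartheta^2$ is $-2$ or $-3$. Since $\vartheta\notin k$, the integer $|k|$ is not a square. The quaternion algebras $D$ and $B=\Q[z,\pi]$ commute, and $D\otimes B\otimes\Q_\lambda$ is the full endomorphism algebra of the rational Tate module. The Rosati involution inverts automorphisms of $\Cc$ and sends $\pi$ to $|k|/\pi$. If $\pi^2=-|k|$, it would be the canonical involution on both $D$ and $B$, and its fixed space would have dimension $1+9=10$. But it is the adjoint involution of an alternating form in dimension $4$, whose fixed space has dimension $6$. Hence $\pi^2=|k|$. An elliptic factor of $\Jc$ would then have Frobenius polynomial $T^2-|k|$, which is impossible because the constant term must be $|k|$. So $\Jc$ is simple.
\end{proof}

For $m=2$, the $24$ Hurwitz units lie in the $K$-span of $Q_8\subset\SL_2(K)$ and fix the form $XZ(X^4-Z^4)$. Therefore
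\begin{equation}\label{hurwitz}
\Aut(\Cc)\supseteq\SL_2(\F_3)\quad\text{for every minimal curve with }m=2.
\end{equation}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorems~\ref{char0} and~\ref{nonab}]
Only the non-abelian groups remain. Lemma~\ref{forms} shows that \eqref{split} is necessary, with $m=2$ in the case of $\SL_2(\F_3)$, and it gives the possible genera. Assume \eqref{split}.

Let $m$ be even and $L\ge1$. The family of Lemma~\ref{forms} is defined over $K$, and geometrically it contains the curve of Theorem~\ref{known}(2). By Lemma~\ref{special}(2), some member over $K$ has $\End^0(\Jc_{\Kb})=D$. Its automorphism group is $Q_{4m}$ by Corollary~\ref{full}.

Every other curve with non-abelian group and simple Jacobian is minimal. By Proposition~\ref{minimal}, the Jacobian of a minimal curve is simple exactly when $\vartheta\notin K$, and is never geometrically simple. When it is simple, the automorphism group is $\SL_2(\F_3)$ for $m=2$, by \eqref{hurwitz} and Theorem~\ref{possible}. It is $Q_{4m}$ for $m>2$, by Corollary~\ref{full} for even $m$ and by Theorem~\ref{possible} for odd $m$.
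\end{proof}

\begin{proof}[Proof of Corollary~\ref{overQ}]
Theorem~\ref{char0} gives the groups. By condition (2) of Theorem~\ref{cyclic}, the type must be stable under all units. For $N=p$ it is therefore a union of copies of $(\Z/p\Z)^\times$. For $N=4$ it is $(1,-1,2,\dots,2)$ with an even number of entries $2$, and for $N=6$ it is $(3,3,2,-2)$. Among these, the admissible types with $r\le4$ have $r=4$ and $N\in\{3,4,5,6\}$. The first is excluded by (1), and the other three are exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The list is Theorem~\ref{possible}. By Theorem~\ref{char0}, each cyclic group $C_N$ in the list occurs over $\Q(\zeta_N)$, each $Q_{4m}$ occurs over $\Q(i,\eta_{2m})$, and $\SL_2(\F_3)$ occurs over $\Q(i)$.

Let $\ell=5$. The form $X^5Z-XZ^5$ is fixed by $\SL_2(\F_5)$, which contains $Q_8$ and $Q_{12}$. So the minimal curves for $m=2$ and for $m=3$ are the quadratic twists of $y^2=x^5-x$, and their automorphism groups contain $\SL_2(\F_5)$. Conversely, a curve with simple Jacobian and group $\SL_2(\F_5)$ has genus $2$, so it is minimal for $m=2$. By Proposition~\ref{minimal}, the group occurs exactly when $-2$ is not a square in $K$, that is, when $\F_{25}\not\subseteq K$.
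\end{proof}

\section{Positive characteristic}

In this section we prove Theorem~\ref{charl}.

\subsection{Restrictions on the group}

\begin{proof}[Proof of Theorem~\ref{charl}(1)]
Let $p$ be odd. If $\ell=p$, then $Q_{4p}$ does not occur, by Lemma~\ref{normalizer}. If $\ell=2$, it does not occur because $C_4$ cannot act faithfully on the genus $0$ curve $\Cc/C_p$. By Theorem~\ref{possible}, the group $\SL_2(\F_3)$ does not occur for $\ell=2$ either.

In all other cases the curve is minimal, with $m=p$ or $m=2$. By Proposition~\ref{minimal}, its Jacobian is simple exactly when $m=3$ and $-3$ is not a square, or $m=2$ and $-2$ is not a square. The latter fails for $\ell=3$. For $\ell=5$ we have seen that the group is $\SL_2(\F_5)$. For $\ell\ge7$ it is $Q_{12}$ or $\SL_2(\F_3)$ respectively, by Theorem~\ref{possible} and \eqref{hurwitz}.
\end{proof}

We next show that the conditions in Theorem~\ref{charl}(2) are necessary. If $\ell\nmid|G|$, this follows from Lemmas~\ref{admissible}, \ref{descent}, \ref{stable} and~\ref{forms}. Since $K$ is Hilbertian, the condition for $C_{pq}$ reduces to $\eta_p,\eta_q\in K$.

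If $C_{\ell^n}\subseteq G$, then $C_{\ell^{n-1}}$ acts faithfully on a curve of genus $0$, so $n\le2$. For $\ell=2$ this also excludes the generalized quaternion groups of order greater than $8$. If $G=C_{\ell q}$, then $C_q$ acts on $\Cc/C_\ell$ with type $(1,-1)$, so $\eta_q\in K$ by Lemma~\ref{descent}.

\subsection{Construction of the curves}

\begin{proof}[Proof of Theorem~\ref{charl}(2)]
The trivial group was treated at the end of Section 4. Let $G\ne1$ satisfy the stated conditions. We construct a $G$-cover $\Cc\to\PP^1$, over a purely transcendental extension $K'$ of $K$, with the following properties.
\begin{enumerate}
\item[(a)] Every nontrivial subgroup has a quotient of genus $0$. The genus is at least $2$; it exceeds $p-1$ if $G=C_p$, and exceeds $2$ if $G=Q_8$.
\item[(b)] In the decomposition $H^1(\Cc_{\overline{K'}},\overline{\Q}_\lambda)=\bigoplus_\rho\rho\otimes V_\rho$ according to the irreducible representations $\rho$ of $G$, the non-zero $V_\rho$ are irreducible under $\Gamma_{K'}$.
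\item[(c)] The non-zero $V_\rho$ are pairwise non-isomorphic.
\end{enumerate}
We describe covers by homomorphisms $\Gamma_{K'(x)}\to G$. The corresponding curves are smooth after replacing the indeterminates of $K'$ by suitable $\ell$-power roots. This does not change $\Gamma_{K'}$.

These properties suffice. Spread the cover out and specialize it by Lemma~\ref{special}(1). By (b) and (c), the commutant of $\Gamma_K$ in $H^1$ of the specialization is spanned by $G$. So $G$ spans $\End^0(\Jc)$. By (a), only faithful $\rho$ appear, so this algebra is $\Q(\zeta_N)$ or $D$, and $\Jc$ is simple. Corollary~\ref{full} then shows that the automorphism group is $G$.

\emph{Cyclic groups of order prime to $\ell$.} Take a type from Lemma~\ref{stable}, with $r$ large if $G=C_p$, and the cover given by Lemma~\ref{descent}. Then (a) holds by Lemma~\ref{admissible}, and (b) holds by Lemma~\ref{conv} with $s=b_r$.

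\emph{The other groups.} Let $P\subseteq G$ be the central subgroup of order $\ell$ if $\ell$ divides $|G|$, and of order $2$ otherwise. We first choose a homomorphism $\phi_0\colon\Gamma_{K(x)}\to G$ whose reduction modulo $P$ defines a $G/P$-cover of genus $0$.
\begin{itemize}
\item If $G$ is generalized quaternion and $\ell\ne2$, take the cover given by a minimal curve.
\item If $G=C_{\ell q}$, take $\phi_0$ with image $C_q$, given by an action of $C_q$ on $\PP^1_K$. Such an action exists because $\eta_q\in K$.
\item If $G$ is $C_\ell$ or $C_{\ell^2}$, or $G=Q_8$ and $\ell=2$, let the elementary abelian group $G/P$ act on $\PP^1_K$ by translations. This is possible because $K$ is infinite. The resulting homomorphism to $G/P$ lifts to $G$, since $H^2(\Gamma_{K(x)},\Z/\ell\Z)=0$. Multiply the lift by the $P$-valued characters of the covers $z^\ell-z=1/(x-b)$, for many unramified points $b\in K$. This gives a geometrically connected $G$-cover of genus as large as we wish.
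\end{itemize}
Change the coordinate $x$ so that $\phi_0$ is unramified at $\infty$. Over $K'=K(s)$, multiply $\phi_0$ by the $P$-valued character of $z^2=x-s$ in the first case, and of $z^\ell-z=sx$ in the other two.

The new cover has inertia group $P$ at $\infty$ and the same quotient by $P$, so it is geometrically connected. If $G$ has prime power order, every nontrivial subgroup contains $P$, and the genus has increased. If $G=C_{\ell q}$, the quotient by $C_q$ is the rational curve $z^\ell-z=sx$, and the genus is $(\ell-1)(q-1)\ge2$. This proves (a).

For faithful $\rho$ we have $V_\rho=V(\mathcal F)$ in the notation of Lemma~\ref{conv}. Here $\mathcal F$ corresponds to $\rho^\vee\circ\phi_0$, and $\mathcal L$ to the character by which $P$ acts on $\rho^\vee$. That lemma gives (b). If $G$ is generalized quaternion, then $\mathcal L$ does not depend on $\rho$, so the lemma also gives (c).

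\emph{Property \textup{(c)} for cyclic groups.} Let $\phi\colon\Gamma_{K'(x)}\to G$ satisfy (a) and (b). Renaming $x$ as a new indeterminate $s'$ gives a homomorphism $\psi\colon\Gamma_{K'(s')}\to G$. Over $K'(s')$, twist the cover by $\psi$. Each $V_\rho$ is tensored with the character $(\rho\circ\psi)^{\pm1}$, with a sign independent of $\rho$, so it stays irreducible. The kernel of $\Gamma_{K'(s')}\to\Gamma_{K'}$ surjects onto $G$ under $\psi$, so it acts on the new $V_\rho$ by pairwise distinct characters. This gives (c) and completes the proof.
\end{proof}

\end{document}
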